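\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\widehat{\mathit{CFK}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lau}{\mathbb Z_2(\!(q)\!)}
\newcommand{\D}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\s}{\mathfrak s}
\newcommand{\spinc}{\mathrm{spin}^{\mathrm c}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tate}{Tate}

\title[Polytopes and double branched covers]{Convex polytopes and the knot
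Floer homology of double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma(K)$ be the double branched cover of a knot $K$ in $S^3$. We give
an elementary proof of Hendricks's theorem that there is a spectral sequence
from the knot Floer homology of $(\Sigma(K),K)$ to that of $(S^3,K)$. In each
Alexander grading, and in the canonical $\spinc$ structure, we realize the
first group as the Borel--Moore homology of a convex polytope with some faces
removed. The deck transformation acts linearly on the polytope, and the fixed
set computes the second group. The theorem then follows from Smith theory for
finite complexes.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o~\cite{OS} and to
Rasmussen~\cite{Ras}, assigns a finite-dimensional $\Z_2$--vector space
$\HFK(Y,K)$ to a nullhomologous knot $K$ in a closed oriented three-manifold
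$Y$. It is a direct sum of pieces $\HFK(Y,K,\s,i)$ indexed by a $\spinc$
structure $\s$ and an Alexander grading $i$.

A knot $K\subset S^3$ lifts to a knot, again written $K$, in its double
branched cover $\Sigma(K)$. Grigsby~\cite{Gri} and Levine~\cite{Lev} began the
comparison of the two knot Floer homologies, and Hendricks~\cite{Hen} related
them by a spectral sequence. Our purpose is to give an elementary proof of her
theorem. Let $V$ be a two-dimensional $\Z_2$--vector space and $\Lau$ the
field of Laurent series.

\begin{theorem}[Hendricks]\label{main}
For every knot $K\subset S^3$ and every $n\geq1$, there is a spectral sequence
of $\Lau$--modules with
\begin{align*}
E^1&=\big(\HFK(\Sigma(K),K)\otimes V^{\otimes(n-1)}\big)\otimes\Lau,\\
E^\infty&\cong\big(\HFK(S^3,K)\otimes V^{\otimes(n-1)}\big)\otimes\Lau.
\end{align*}
\end{theorem}

In~\cite{Hen}, $n$ is the number of pairs of basepoints on a genus zero
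Heegaard diagram. We prove the case $n=1$, which implies all the others. As
in~\cite{Hen}, the spectral sequence comes from the action of the deck
transformation on the Floer complex of a lifted Heegaard diagram, although our
diagram is a different one. Comparing dimensions gives an inequality that had
been conjectured by Levine.

\begin{corollary}\label{total}
$\rk\HFK(\Sigma(K),K)\geq\rk\HFK(S^3,K)$.
\end{corollary}

The deck transformation fixes exactly one $\spinc$ structure $\s_0$ on
$\Sigma(K)$, called canonical, and the inequality refines as follows.

\begin{corollary}\label{graded}
For every Alexander grading $i$,
\[
\rk\HFK(\Sigma(K),K,\s_0,i)\geq\rk\HFK(S^3,K,i).
\]
\end{corollary}

This contains the refinements in~\cite[Corollaries 1.3 and 1.4]{Hen}. It was
deduced from Hendricks's theorem, together with the case $n=1$, by Hendricks,
Lipshitz and Sarkar~\cite[Theorem 1.14 and Corollary 1.15]{HLS}.

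The original proof of Theorem~\ref{main} rests on the localization theorem of
Seidel and Smith~\cite{SS} for Lagrangian Floer cohomology, whose hypotheses
are checked using K\"ahler potentials and $K$--theory.
Large~\cite[Theorem 1.5]{Lar} obtained the rank inequality for nullhomologous
knots in all closed oriented three-manifolds by developing a twisted
equivariant Floer theory. A further framework for Floer-theoretic localization
has recently been given by Bao, Lawson and Mak~\cite{BLM}. The algebraic method
of Lipshitz and Treumann~\cite{LT}, based on bordered Floer homology, gives the
full statement for knots of genus at most two.

We use no localization theorem for Floer homology. Beyond the standard
properties of knot Floer homology and of lifted Heegaard diagrams, holomorphic
curves enter only through the theorem of Sarkar and Wang~\cite{SW} that the
differential of a diagram made of squares counts rectangles. The main step is
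the following.

\begin{theorem}\label{model}
There is a doubly pointed Heegaard diagram $\D$ for $(S^3,K)$, with double
branched cover $\tD$, that has the following property. For each Alexander
grading $i$ in which $\D$ has a generator, there is a convex polytope with some
faces removed, $\widetilde Q\subset\R^d\times\R^d$, invariant under the
exchange $\tau$ of the two factors, such that
\begin{enumerate}
\item[(a)] the Borel--Moore chain complex of $\widetilde Q$ is equivariantly
quasi-isomorphic to $\CFK(\tD,\s_0,i)$;
\item[(b)] that of the fixed set $\widetilde Q^\tau$ is quasi-isomorphic to
$\CFK(\D,i)$.
\end{enumerate}
\end{theorem}

Maslov gradings are disregarded here. A point of the polytope is a
configuration of beads on the Heegaard surface, subject to interlacing
inequalities along the $\beta$ curves. The rules are local, so a symmetric
configuration upstairs is the same thing as a configuration downstairs.

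The paper runs as follows. Section~\ref{algebra} collects the homological
algebra and topology we need. Section~\ref{diagrams} constructs $\D$ from a
grid diagram, and Section~\ref{unwinding} replaces its circles by arcs. In
Section~\ref{polytope} we define the polytope and compute its homology. In
Section~\ref{proofs} we prove the two theorems and deduce the corollaries.

\subsection{Acknowledgements}

Several ideas are borrowed. Sarkar~\cite{Sar} and Manolescu and
Sarkar~\cite{MS} associated flow categories and spectra to grid diagrams by
other methods, and Lemma~\ref{decompose} is Sarkar's. Lidman and
Manolescu~\cite{LM} applied classical Smith theory to a finite-dimensional
model of Floer homology, in the setting of Seiberg--Witten theory and
unbranched covers. Our interlacing inequalities are those of Gelfand--Tsetlin
patterns, and the word ``bead'' comes from Boutillier~\cite{Bou}. Their use
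here was suggested by the slicing of grid diagrams of Lipshitz, Ozsv\'ath and
Thurston~\cite{LOT}, by the work of Dyckerhoff, Jasso and Lekili on symmetric
products of disks~\cite{DJL}, and by the relation between permutations and
faces of Gelfand--Tsetlin polytopes studied by Kogan and Miller~\cite{KM}.
Tubing a Heegaard surface along a knot and winding curves into spirals are
familiar devices in Heegaard Floer theory.

\section{Spectral sequences and Borel--Moore homology}\label{algebra}

All chain complexes are graded and finite-dimensional over $\Z_2$. If $C$ has
a degree-preserving involution $\tau$, let $\Tate(C)$ be the homology of
$C\otimes\Lau$ with differential $\partial+q(1+\tau)$. Filtering by powers of
$q$ gives the usual spectral sequence of a double complex, with
\begin{equation}\label{ss}
E^1=H(C)\otimes\Lau,\qquad E^\infty\cong\Tate(C).
\end{equation}
It converges because $C$ is bounded. In particular, an equivariant
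quasi-isomorphism induces an isomorphism on $\Tate$.

\begin{lemma}\label{free}
If $\tau$ permutes a homogeneous basis of $C$ freely, then $\Tate(C)=0$.
\end{lemma}

\begin{proof}
Filter by the degree in $C$. The filtration is finite, and the associated
graded differential $q(1+\tau)$ is exact.
\end{proof}

Let $B$ be a finite set. The hyperplanes $t_b=k$ and $t_b-t_{b'}=k$, for
$k\in\Z$, divide $\R^B$ into relatively open simplices, which we call
\emph{cells}. A \emph{cellular set} is a bounded, locally closed union $Z$ of
cells. Write $C(Z)$ for the simplicial chain complex of the pair
$(\overline Z,\overline Z\setminus Z)$; the cells of $Z$ form a basis. Its
homology $H(Z)$ is the \emph{Borel--Moore homology} of $Z$, that is, the
reduced homology of the one-point compactification. We call $Z$ \emph{acyclic}
if $H(Z)=0$. A closed cellular subset $Z'\subset Z$ gives an exact sequence
\begin{equation}\label{ses}
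0\to C(Z')\to C(Z)\to C(Z\setminus Z')\to0.
\end{equation}
The next lemma is all the Smith theory we need.

\begin{lemma}\label{smith}
Let $\tau$ be an involution of $B$ and let $Z\subset\R^B$ be an invariant
cellular set. Then $\Tate(C(Z))\cong H(Z^\tau)\otimes\Lau$.
\end{lemma}

\begin{proof}
The fixed set is a closed union of cells. On any other cell some function
$t_b-t_{\tau b}$ is positive, and on the image of that cell it is negative. So
the cells of $Z\setminus Z^\tau$ are permuted freely. Apply
Lemma~\ref{free} and~\eqref{ses}.
\end{proof}

We will compute homology by cutting a set into simple pieces. Order $\Z^d$
componentwise. Suppose $h\colon Z\to\Z^d$ is constant on cells and every set
$\{h\leq a\}$ is closed. We call the nonempty level sets of $h$ \emph{strata}.
A minimal stratum is closed, so induction with~\eqref{ses} shows that $Z$ is
acyclic if all its strata are, and that $Z$ has the homology of the remaining
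stratum if all but one are.

A \emph{tower} over a locally compact space $W$ is a space obtained from $W$ by
finitely many steps of the form
\[
W\ \rightsquigarrow\ \{(s,t): s\in W,\ t\in I(s)\}.
\]
Here $I(s)$ is a nonempty bounded interval whose endpoints are continuous in
$s$, and whether each endpoint is included does not depend on $s$. A step is
accordingly closed, open or half-open.

\begin{lemma}\label{tower}
A tower with a half-open step is acyclic. A tower over a point with no
half-open step has one-dimensional homology.
\end{lemma}

\begin{proof}
For a closed step, the projection to $W$ is a proper homotopy equivalence. An
open step produces $W\times\R$, which shifts the homology by one. A half-open
step produces $W\times[0,1)$, whose one-point compactification is contractible.
\end{proof}

\section{Square diagrams}\label{diagrams}

\begin{definition}
A \emph{square diagram} is a closed oriented surface with two finite transverse
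families $\boldsymbol\alpha$ and $\boldsymbol\beta$, each consisting of
disjoint oriented circles or arcs, and with some complementary regions declared
\emph{blocked}. We require that
\begin{itemize}
\item all intersections are positive, so that at each of them we may picture
the $\alpha$ curve pointing east and the $\beta$ curve pointing north;
\item every arc has its ends in blocked regions;
\item every unblocked region is a quadrilateral.
\end{itemize}
\end{definition}

We call the intersection points \emph{vertices} and the unblocked regions
\emph{squares}. A \emph{generator} is a set of vertices with exactly one on
each curve; we also regard it as a $0$--chain. For a square, let $\delta$ be
the sum of its NE and SW corners minus the other two, and extend $\delta$
linearly. A \emph{domain} from $\x$ to $\y$ is an integer combination $D$ of
squares with $\delta D=\x-\y$. Equivalently, $\partial D$ runs from $\x$ to
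$\y$ on the $\alpha$ curves and from $\y$ to $\x$ on the $\beta$ curves.
Blocked regions have multiplicity zero. A domain is \emph{positive} if it has
no negative multiplicity. Two generators are in the same \emph{class} if a
domain joins them.

A \emph{rectangle} is an embedded closed disk tiled by a rectangular array of
squares. It is an \emph{empty rectangle from $\x$ to $\y$} if it meets $\x$
exactly in its SW and NE corners, and $\y$ is obtained from $\x$ by replacing
these with the other two corners.

\begin{definition}
A square diagram is \emph{simple} if all its curves are circles and
\begin{enumerate}
\item[(S1)] there is no nonzero domain from a generator to itself;
\item[(S2)] every immersed rectangular array of squares is embedded.
\end{enumerate}
\end{definition}

For a class $G$ in a simple diagram, let $C(G)$ be the vector space with basis
$G$, together with the map $\partial$ that counts empty rectangles. By (S1)
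there is at most one such rectangle from $\x$ to $\y$. The following is
\cite[Lemma 3.5]{Sar} in the case of grids.

\begin{lemma}\label{decompose}
In a simple diagram, a positive domain $D$ from $\x$ to $\y$ is the sum of a
sequence of empty rectangles leading from $\x$ to $\y$.
\end{lemma}

\begin{proof}
If $D\neq0$, then by (S1) there is a vertex $p\in\x\setminus\y$. The
coefficient of a vertex in $\delta D$ is the sum of the multiplicities to its
NE and SW minus the other two. So, after reversing all curves if necessary, $D$
is nonzero to the NE of $p$. Take a maximal rectangle $R$ with SW corner $p$ on
which $D$ is nowhere zero, and label its vertices by the integer points of
$[0,a]\times[0,b]$.

By maximality and (S2), $D$ vanishes to the NW of some $(i,b)$ and to the SE of
some $(a,j)$, where $i,j\geq1$. The sum of the coefficients of $\delta D$ over
$[i,a]\times[j,b]$ therefore telescopes to the multiplicity NE of $(a,b)$ plus
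the multiplicity SW of $(i,j)$. This is positive, so $R$ contains a point of
$\x$ other than $p$. Let $p'$ be a minimal such point in the componentwise
order. It lies on neither curve through $p$, so $p$ and $p'$ span an empty
rectangle in $R$. Subtract this from $D$ and induct on the total multiplicity.
\end{proof}

\subsection{Diagrams for a knot and its double branched cover}

Let $\D=(S,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ be a doubly pointed
Heegaard diagram for $(S^3,K)$. The branched covering
$\pi\colon\Sigma(K)\to S^3$ restricts to a double cover of $S$ branched at $w$
and $z$. Each circle has two disjoint lifts, exchanged by the deck
transformation $\tau$, and these form a doubly pointed Heegaard diagram $\tD$
for $(\Sigma(K),K)$; see~\cite[Section 3]{Lev}. In both diagrams we block the
regions containing basepoints.

\begin{proposition}\label{exists}
We may choose $\D$ so that $\D$ and $\tD$ are simple square diagrams.
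\end{proposition}

\begin{proof}
Take an $m\times m$ grid diagram for $K$, as in~\cite{MOS}, on a torus that
splits $S^3$ into solid tori $H_\alpha$ and $H_\beta$. List its markings in
order along $K$ as $O_1,X_1,\dots,O_m,X_m$. Thus $K$ is the union of horizontal
segments $a_j$ from $O_j$ to $X_j$, pushed into $H_\alpha$, and vertical
segments $b_j$ from $X_j$ to $O_{j+1}$, pushed into $H_\beta$.

For each $j<m$, shorten $a_j$ and $b_j$ slightly, so that they still end in the
marked boxes of the grid but no two segments meet there. Attach a thin tube to
the torus along the push-off of each shortened segment, and close the segment
to a circle by running once over its tube. Add the circles made from the $a_j$
to the horizontal grid circles to form $\boldsymbol\alpha$, and those made from
the $b_j$ to the vertical grid circles to form $\boldsymbol\beta$.

The new surface $S$ has genus $2m-1$. Its $\alpha$ side is $H_\alpha$ with the
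$a$--tubes drilled out and the solid $b$--tubes added. The disks bounded by the
grid circles cut $H_\alpha$ into $m$ balls, one for each row. Each of the first
$m-1$ balls has one unknotted tunnel, which is removed by cutting along the
disk between $a_j$ and its tube. The solid $b$--tubes join the balls in a
chain. So the $2m-1$ disks bounded by $\boldsymbol\alpha$ cut this side into a
single ball. The same holds for $\boldsymbol\beta$, and we have a Heegaard
diagram for $S^3$.

Put $w=O_1$ and $z=X_m$. The part of $K$ from $O_1$ to $O_m$ can be pushed to
an arc $c\subset S$ that runs over the tubes and through the marked boxes,
missing all the circles. Then $c\cup a_m$ joins $w$ to $z$ in the complement of
$\boldsymbol\alpha$, and $b_m$ joins $z$ to $w$ in the complement of
$\boldsymbol\beta$. So the diagram represents $K$.

The tubes and all marked boxes except that of $X_m$ make up the region of $w$.
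The unblocked regions are therefore the unmarked boxes of the grid, each cut
into one, two or four squares. Orient the circles east and north. Then $\D$ is
a square diagram. So is $\tD$, since each square lifts to two squares and each
blocked region has connected preimage.

An immersed array of squares in $\D$ is a Euclidean rectangle in the torus that
misses the interiors of the marked boxes. Every row and column of the grid has
a marking, so the array is narrower and shorter than the torus, and is
embedded. An array in $\tD$ projects to one in $\D$, so it too is embedded.
Finally, (S1) holds because $S^3$ and $\Sigma(K)$ are rational homology
spheres, so that their diagrams have no nonzero periodic domains.
\end{proof}

Fix this $\D$ from now on. We quote three standard facts.

\begin{enumerate}
\item[(F1)] In a diagram whose regions without basepoints are all squares, the
differential on $\CFK$ counts empty rectangles. This is
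\cite[Theorems 3.3 and 3.4]{SW}, in the form recorded
in~\cite[Section 2]{Lev}.
\item[(F2)] For a knot in a rational homology sphere, two generators are joined
by a domain missing both basepoints exactly when they have the same $\spinc$
structure and Alexander grading; see~\cite{OS} or~\cite[Section 2]{Lev}.
\item[(F3)] On generators of $\tD$, the involution $\tau$ preserves the Maslov
and Alexander gradings and conjugates $\spinc$ structures, fixing only $\s_0$.
If $\x$ is a generator of $\D$, then $\pi^{-1}(\x)$ lies in $\s_0$ and has the
same Alexander grading as $\x$. See~\cite[Section 3]{Lev}, in particular
Lemma 3.2 and Proposition 3.4 there.
\end{enumerate}

Thus the nonzero complexes $\CFK(\D,i)$ and $\CFK(\tD,\s,i)$ are the complexes
$C(G)$ of the classes of the two diagrams. Since $\tau$ takes empty rectangles
to empty rectangles, it is a chain map.

\section{Unwinding the circles}\label{unwinding}

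The polytope will be defined for diagrams whose curves are arcs. In this
section we convert a simple diagram $\mathcal E$ into such a diagram
$\mathcal E'$.

Every circle of $\mathcal E$ has a blocked region on each side; otherwise the
squares along one side would form arbitrarily long arrays, contradicting (S2).
Choose thin annular neighborhoods of the circles, meeting only in small boxes
around the vertices. Replace each circle by an embedded arc that spirals across
its annulus, in the direction of the circle, for at least $2N+1$ turns, and
that begins and ends in blocked regions.

Each old region shrinks to a new region, which we block if the old one was
blocked. The band between successive turns of a spiral is cut into thin
squares, apart from its two ends, which open into blocked regions. So the
result $\mathcal E'$ is a square diagram. We call it an \emph{unwinding} of
$\mathcal E$.

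Let $\rho$ be the map of the surface that collapses the annuli onto the
circles. It identifies each spiral with an interval in the universal cover of
its circle. A vertex of $\mathcal E'$ over a vertex $p$ is a choice of a lift
of $p$ to each of the two spirals. Hence a generator of $\mathcal E'$ is a
generator of $\mathcal E$ together with a lift, to each spiral, of its point on
the corresponding circle. Call it \emph{central} if all these lifts are at
least $N$ turns from both ends.

\begin{lemma}\label{unwind}
Let $G$ be a class of $\mathcal E$, and let $G'$ be the class of a central lift
of some $\x_0\in G$. If $N$ is large, then $\rho$ is a bijection $G'\to G$.
Under this bijection, positive domains project to positive domains and empty
rectangles lift to empty rectangles.
\end{lemma}

\begin{proof}
On domains, $\rho$ forgets the thin squares. So it maps $G'$ to $G$ and
preserves positivity. If a domain $D'$ joins two lifts of one generator, then
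$\rho(D')=0$ by (S1). On each spiral, $\partial D'$ is the arc between the two
lifts, and this projects to a nonzero multiple of the circle unless the lifts
agree. Thus $\rho$ is injective on $G'$.

Now let $D$ be a domain from $\x$ to $\y$ in $\mathcal E$, and let $\x'$ be a
lift of $\x$ sufficiently far from the ends of the spirals. On each circle,
$\partial D$ is a path with one end on $\x$. Lift it to the spiral so that this
end lies on $\x'$. The other ends specify a lift $\y'$ of $\y$, and the lifted
paths form a cycle homotopic to $\partial D$ within the annuli. This cycle
bounds a $2$--chain $D'$ that agrees with $D$ outside the annuli. Every blocked
region reaches outside the annuli, so $D'$ vanishes on the blocked regions and
is a domain from $\x'$ to $\y'$. If $D$ is an empty rectangle, then $D'$ is
obtained by moving each side within its annulus, and is again an empty
rectangle.

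Apply this first to a domain from $\x_0$ to each element of $G$, which proves
surjectivity, and then to each empty rectangle in $G$. These finitely many
domains do not depend on $N$, so all the lifts exist when $N$ is large.
\end{proof}

\section{The polytope and its homology}\label{polytope}

Let $G$ be a class in a square diagram whose curves are all arcs. The vertices
cut the $\alpha$ arcs into \emph{edges}. Stack one edge on another when they
are the top and bottom of a square, and call a maximal stack a \emph{column}.
The first and last edges of an $\alpha$ arc are columns by themselves. In any
other column the tails of the edges are consecutive vertices of one $\beta$
arc, and so are the heads. In particular, no column closes up.

Say that a generator $\x$ \emph{occupies} an edge if the edge comes before the
point of $\x$ on its $\alpha$ arc, and let $m_\x$ be the sum of the occupied
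edges. A $1$--chain on a union of disjoint arcs is determined by its boundary.
So a combination $D=\sum D(s)\,s$ of squares is a domain from $\x$ to $\y$
exactly when
\[
\sum_s D(s)\big(\mathrm{top}(s)-\mathrm{bottom}(s)\big)=m_\x-m_\y .
\]
This equation can be solved one column at a time. It has a solution exactly
when $\x$ and $\y$ occupy equally many edges in each column, and then
\begin{equation}\label{dictionary}
D(s)=\sum_{e}(m_\x-m_\y)(e),
\end{equation}
where $e$ runs over the edges above $s$ in its column.

Identify a column of $r$ edges with the interval $(0,r]$, the $j$th edge from
the bottom corresponding to $(j-1,j]$. In the same way, give the $j$th vertex
of a $\beta$ arc the interval $(j-1,j]$. A \emph{bead} is a point of a column;
it \emph{lies on} the corresponding edge. It \emph{arrives} at the $\beta$ arc
through the heads of the column and \emph{departs} from the $\beta$ arc through
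the tails. We compare beads at a $\beta$ arc by means of the integer
translations that match each edge with its head, or with its tail.

Give each column as many beads as it has edges occupied by a generator in $G$,
labelled from bottom to top, and let $B$ be the set of all labels. Then each
first edge has one bead and each last edge has none. At each $\beta$ arc one
more bead arrives than departs.

\begin{definition}
The polytope $Q(G)\subset\R^B$ consists of those placements of the beads in
their columns for which the bead on each first edge is at $1$, and for which,
at each $\beta$ arc, the arriving beads $u_0,\dots,u_k$ and the departing beads
$v_1,\dots,v_k$ interlace:
\begin{equation}\label{interlace}
u_0\leq v_1<u_1\leq v_2<\dots\leq v_k<u_k .
\end{equation}
We call $u_{j-1}$ and $u_j$ the \emph{parents} of $v_j$.
\end{definition}

The columns arriving at a $\beta$ arc cover disjoint intervals, as do those
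departing from it. So the order of the beads in~\eqref{interlace} is determined
by their labels, and $Q=Q(G)$ is a convex cellular set. Stratify it by
\[
h(t)=(\lceil t_b\rceil)_{b\in B}\in\Z^B,
\]
which records the edge on which each bead lies. For $\x\in G$, let $h_\x$ be
the value that puts one bead on each occupied edge, and let
$Q_\x=\{h=h_\x\}$. By~\eqref{dictionary},
\begin{equation}\label{order}
h_\y\leq h_\x\quad\Longleftrightarrow\quad
\text{the domain from $\x$ to $\y$ is positive.}
\end{equation}

For example, suppose that two $\alpha$ arcs and two $\beta$ arcs bound a single
square, from $\x$ to $\y$. Only one bead can move, and its parents are at $1$
and $2$. So $Q=[1,2)$, with strata $Q_\x=(1,2)$ and $Q_\y=\{1\}$, and the
cellular differential counts the square.

\begin{lemma}\label{strata}
For $\x\in G$, the homology of $Q_\x$ is one-dimensional. Every other stratum
is acyclic.
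\end{lemma}

\begin{proof}
Fix a stratum. Let $v$ be a bead that is not on a first edge, with parents
$u\leq v<u'$, and let $J=(a,b]$ be the unit interval to which $h$ confines it.
A parent lies in $J$ exactly when it lies on the edge preceding that of $v$.
The inequality between $v$ and a parent outside $J$ is automatic once $h$ is
fixed. So, given its parents, $v$ ranges over
\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{parents in }J&\text{both}&u\text{ only}&u'\text{ only}&\text{neither}\\
\hline
\text{range of }v&[u,u')&[u,b]&(a,u')&(a,b].
\end{array}
\end{equation}
Place the beads on the second edges of the $\alpha$ arcs, then those on the
third edges, and so on. The intervals~\eqref{table} are nonempty at each step.
This needs comment only in the first case, where $u$ and $u'$ are consecutive
beads of one column and were already separated by their common parent. So the
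stratum is a tower over a point. By Lemma~\ref{tower} it is acyclic unless
\begin{equation}\label{one}
\text{each bead not on a first edge has exactly one parent on the preceding
edge,}
\end{equation}
and in that case its homology is one-dimensional.

Suppose~\eqref{one} holds. Then no edge carries two beads, since a bead
departing between two consecutive ones would violate it. Also, the edges
carrying beads form an initial segment of each $\alpha$ arc, which ends at a
vertex. The number of these vertices on a $\beta$ arc is the number of arrivals
minus the number of departures, namely one. So they form a generator $\x$. It
lies in $G$ because it occupies the right number of edges in each column, and
the stratum is $Q_\x$.

Conversely, let $h=h_\x$. At a $\beta$ arc the arriving beads lie in distinct
unit intervals $J_0<\dots<J_k$. The departing beads lie in the same intervals,
except for the one, $J_l$, that belongs to the point of $\x$. Thus $v_j$ shares
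its interval with $u_{j-1}$ if $j\leq l$ and with $u_j$ if $j>l$, and its other
parent is on the correct side. So $Q_\x$ is nonempty and
satisfies~\eqref{one}.
\end{proof}

Write $|\x|$ for the degree in which $H(Q_\x)$ is nonzero. A \emph{box} is a
subset of $Q$ of the form $\{a\leq h\leq a'\}$.

\begin{lemma}\label{rectangle}
Let $R$ be an empty rectangle from $\x$ to $\y$, where $\x\in G$. Then there is
an acyclic box that contains $Q_\x$ and $Q_\y$ and the stratum of no other
generator. Consequently $|\x|=|\y|+1$.
\end{lemma}

\begin{proof}
The $\beta$ arcs cut $R$ into vertical \emph{strips}, whose edges form disjoint
subintervals of columns. If $R$ has $r$ horizontal lines, we identify every
strip and every vertical line of $R$ with $(0,r]$. Call a bead \emph{inner} if
$h_\x$ puts it on an edge of $R$, and \emph{outer} otherwise. Let $Z$ be the
box in which each outer bead stays on its edge and each inner bead stays in its
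strip.

The stratum of a generator lies in $Z$ exactly when the generator occupies the
same edges as $\x$ outside $R$ and equally many edges in each strip. A
horizontal line of $R$ other than the top and bottom contains no point of $\x$,
so the two edges that continue it outside $R$ are both occupied or both
unoccupied. Such a generator therefore agrees with $\x$ along these lines, and
in each strip it occupies exactly one of the top and bottom edges. Occupied
edges form initial segments, so it occupies the whole top or the whole bottom.
The two possibilities are $\x$ and $\y$.

Let $k$ be the number of beads in each strip. Then $k+1$ outer beads
$\nu_0<\dots<\nu_k$ arrive at the west side of $R$, and $k-1$ outer beads
$\mu_1<\dots<\mu_{k-1}$ depart from the east side, none of them at a corner.
Put $\mu_0=0$ and $\mu_k=r$, and divide $(0,r]$ into the $k$ nonempty intervals
\[
J_j=(\mu_{j-1},\mu_j],\qquad 1\leq j\leq k.
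\]
Stratify $Z$ afresh, by recording which $J_j$ contains each inner bead and each
of $\nu_0,\dots,\nu_k$. The conditions $t_b\leq\mu_j$ are closed and cellular,
so this is a stratification in the sense of Section~\ref{algebra}.

Fix one of the new strata. Along a vertical line of $R$, an inequality between
a bead in $(0,r]$ and a bead outside $(0,r]$ is automatic, as is an inequality
between beads assigned to different intervals $J_j$. The inequalities along the
east side say only that the $j$th bead of the last strip lies in $J_j$, so they
are automatic too. Let $W$ be the set of placements of the outer beads that
satisfy those conditions of the stratum which involve no inner bead. Starting
from $W$, place the inner beads one strip at a time from west to east. An inner
bead assigned to $J_j$ ranges over the interval~\eqref{table} with $J=J_j$,
which is nonempty as before. So the stratum is a tower over $W$.

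There are $k+1$ beads $\nu_0,\dots,\nu_k$ and only $k$ intervals, so two
consecutive ones lie in the same $J_j$. The bead departing between them has
both parents in $J_j$, and gives a half-open step. Hence every new stratum is
acyclic, and so is $Z$.

Finally, $h_\y<h_\x$ by~\eqref{order}. By Lemma~\ref{strata}, the closed subset
$Z\cap\{h\leq h_\y\}$ has the homology of $Q_\y$, and its complement in $Z$ has
the homology of $Q_\x$. The connecting map of~\eqref{ses} is an isomorphism
between them, so $|\x|=|\y|+1$.
\end{proof}

We now return to simple diagrams and assemble the strata, just as one computes
the homology of a CW complex.

\begin{proposition}\label{compute}
Let $G$ be a class in a simple diagram, and let $G'$ be the class in an
unwinding given by Lemma~\ref{unwind}. Then there are quasi-isomorphisms
\[
C(Q(G'))\longleftarrow A\longrightarrow C(G).
\]
They are equivariant for any symmetry of the oriented diagram and its unwinding
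that preserves $G'$.
\end{proposition}

\begin{proof}
Identify $G'$ with $G$ and write $Q=Q(G')$. Suppose $h_\y<h_\x$.
By~\eqref{order} and Lemma~\ref{unwind}, there is a nonzero positive domain
from $\x$ to $\y$ in the simple diagram. By Lemma~\ref{decompose} it is a sum
of $l\geq1$ empty rectangles. These lift to the unwinding, so $|\x|-|\y|=l$ by
Lemma~\ref{rectangle}. Thus
\begin{equation}\label{degrees}
\begin{gathered}
h_\y<h_\x\text{ implies }|\y|\leq|\x|-1,\\
\text{with equality only if $\y$ appears in $\partial\x$ in $C(G)$.}
\end{gathered}
\end{equation}

Filter $Q$ by the closed sets
\[
F_k=\bigcup_{|\x|\leq k}\{h\leq h_\x\}.
\]
By~\eqref{degrees}, $F_k\setminus F_{k-1}$ contains $Q_\x$ exactly when
$|\x|=k$, and in that case $Q_\x=F_k\cap\{h\geq h_\x\}$ is open in $F_k$. The
other strata of $F_k\setminus F_{k-1}$ are acyclic. So
\[
E_k:=H(F_k\setminus F_{k-1})=\bigoplus_{|\x|=k}H(Q_\x)
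\]
is concentrated in degree $k$, and has the generators of degree $k$ as a
canonical basis. For large $k$, the set $Q\setminus F_k$ is acyclic. The
connecting maps $d\colon E_k\to E_{k-1}$ make $E$ a chain complex.

Let $A_k$ consist of the $k$--chains of $F_k$ whose boundary lies in $F_{k-1}$.
Then $A$ is a subcomplex of $C(Q)$, and taking relative homology classes is a
chain map $A\to E$. Both maps are quasi-isomorphisms. To see this, filter $A$
by the subcomplexes $A\cap C(F_j)$ and filter $E$ by degree. The $j$th graded
piece of $A$ consists of the $j$--cycles of $C(F_j\setminus F_{j-1})$ and all
its chains of higher degree. It maps quasi-isomorphically both to
$C(F_j\setminus F_{j-1})$ and to $E_j$.

It remains to identify $d$. The same construction applies to any box, filtered
by its intersections with the $F_k$. It commutes with the inclusion of the
closed set $\{h\leq a'\}$ in $Q$, and with restriction from that set to its
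open subset $\{a\leq h\leq a'\}$. Hence the generators with $h_\x\leq a'$ span
a subcomplex of $E$, and those with $a\leq h_\x\leq a'$ span a quotient of this
subcomplex that computes the homology of the box. By the first statement
and~\eqref{degrees}, $\y$ can appear in $d\x$ only if it appears in
$\partial\x$. By the second statement and Lemma~\ref{rectangle}, it then does
appear. So $(E,d)=C(G)$.

A symmetry $\tau$ permutes the coordinates of $Q$ and takes $Q_\x$ to
$Q_{\tau\x}$. It therefore preserves each $F_k$ and $A$, and acts on $E$ by
permuting the generators.
\end{proof}

\section{The fixed set of the polytope}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $\D$ be the diagram of Proposition~\ref{exists}, and let $\x_0$ be a
generator of Alexander grading $i$. By (F1)--(F3), the classes of $\x_0$ and
$\pi^{-1}(\x_0)$ have complexes $\CFK(\D,i)$ and $\CFK(\tD,\s_0,i)$.

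Choose an unwinding of $\D$ and a central lift $\x_0'$ of $\x_0$. Each annulus
lifts to two disjoint copies of itself. So the preimage of the unwinding is a
$\tau$--invariant unwinding of $\tD$, in which $\pi^{-1}(\x_0')$ is a central
lift of $\pi^{-1}(\x_0)$. Take $N$ large enough that Lemma~\ref{unwind} applies
to both. Let $Q\subset\R^B$ and $\widetilde Q$ be the polytopes of the classes
of $\x_0'$ and $\pi^{-1}(\x_0')$. Proposition~\ref{compute} gives (a), and it
gives (b) once we know that $\widetilde Q^\tau=Q$.

Each column downstairs lifts to two columns, exchanged by $\tau$, and each of
these has as many beads as the original. So
$\widetilde Q\subset\R^B\times\R^B$, with $\tau$ exchanging the factors.
Likewise each $\beta$ arc has two lifts, and the
inequalities~\eqref{interlace} along either one are lifts of the inequalities
downstairs. Therefore $(t,t)$ lies in $\widetilde Q$ exactly when $t$ lies
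in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the spectral sequence~\eqref{ss} of $\tau$ acting on $\CFK(\tD)$. Its
$E^1$ page is $\HFK(\Sigma(K),K)\otimes\Lau$. If $\D$ has a generator in
Alexander grading $i$, then Theorem~\ref{model} and Lemma~\ref{smith} give
\[
\Tate\big(\CFK(\tD,\s_0,i)\big)\cong\Tate\big(C(\widetilde Q)\big)
\cong H(\widetilde Q^\tau)\otimes\Lau\cong\HFK(S^3,K,i)\otimes\Lau .
\]
The generators fixed by $\tau$ are those of the form $\pi^{-1}(\x)$, and by
(F3) they all lie in these summands. The remaining generators span a
complementary invariant summand, which contributes nothing by
Lemma~\ref{free}. Hence $E^\infty\cong\HFK(S^3,K)\otimes\Lau$. This is the case
$n=1$. For general $n$, tensor with $V^{\otimes(n-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{total}]
Take $n=1$. The dimension over $\Lau$ cannot increase from one page of a
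spectral sequence to the next.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graded}]
If $\D$ has no generator in grading $i$, the right side is zero. Otherwise we
have seen that the spectral sequence of the summand $\CFK(\tD,\s_0,i)$ runs
from $\HFK(\Sigma(K),K,\s_0,i)\otimes\Lau$ to $\HFK(S^3,K,i)\otimes\Lau$, and
we again compare dimensions.
\end{proof}

\begin{remark}
The ambient manifold was used only to find simple diagrams and to name their
classes, and the description of the fixed set makes sense for cyclic covers of
any order. For covers of odd prime order one would also have to compare the
signs in the integral cellular complex of the polytope with those of knot Floer
homology. We have not done this, nor have we recovered Large's theorem for
knots in arbitrary three-manifolds.
\end{remark}

\end{document}
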